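\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\begin{center}
{\Large\bf Aharonov-Bohm Radiation at Finite Flux\\[2mm] and Constraints on $\mathbb{Z}_k$ Strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}\centerline{\bf Abstract}\vspace{0.3cm}

We calculate the radiation of massless fermions from relativistic Aharonov-Bohm strings without expanding in the flux. For colliding waves of small amplitude, the rate is obtained in closed form. For a kink of any angle on a smooth loop, and for an asymmetric cusp, the high-frequency spectrum is determined by a solution of a Painlev\'e II system. We apply the cusp spectrum to the $\mathbb{Z}_3$ strings of an intersecting D-brane model and derive a bound from Big Bang Nucleosynthesis.

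\section{Introduction}

String compactifications often come with discrete gauge symmetries. In intersecting D-brane models, a BF coupling makes an extra $U(1)$ gauge field massive and can leave a $\mathbb{Z}_k$ subgroup acting on quarks and leptons \cite{BS,DGS}. The theory then contains an Aharonov-Bohm (AB) string with flux $\Phi=2\pi/k$. A moving AB string creates pairs of charged particles \cite{AW}, and the rates for bosons and fermions were worked out in \cite{AB1,AB2}.

Ookouchi used this effect to constrain compactifications \cite{O} (see also \cite{OY}). He wrote the power from a loop of length $L$ and tension $\mu$ as
\begin{equation}
\dot E_{\rm AB}=\Gamma_{\rm AB}\,\Phi^2\sqrt{\mu}/L , \label{old}
\end{equation}
assumed $\Gamma_{\rm AB}=50$, and found that Big Bang Nucleosynthesis (BBN) and the $\gamma$-ray background exclude some tensions when $k$ and the reconnection probability are small. Long, Hyde and Vachaspati later pointed out that the boost of a cusp raises the power to $O(L^{-1/2})$ \cite{LHV}. Loop evolution with this power was studied in \cite{LV,ASV}.

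These estimates of AB radiation are of lowest order in $\Phi$. However, the interesting cases are $k=2$ and $3$, where $\Phi$ is larger than two. Results valid for any flux are known for a slowly moving solenoid \cite{AB1,AB2}, and for the two-point function of the displacement operator of a monodromy defect \cite{Bianchi}\footnote{For recent work on anomalies and higher displacement correlators of surface defects, see \cite{defects}.}. Both describe the amplitude linear in the displacement, which vanishes when the string obeys its equation of motion. To our knowledge, the radiation from a freely moving string has not been calculated at finite flux.

In this paper, we calculate it in three situations. The first is the collision of two waves of small amplitude, for which we find the elementary formula \eqref{waves}. The other two are a kink moving on a smooth loop and a cusp whose two movers have very different curvatures. Here one mover must be kept to all orders. The problem reduces to a flux line in a uniform electric field, and we show that its Green function at the flux obeys a Painlev\'e II system. This gives the spectra \eqref{kink} and \eqref{cusp}. They are not proportional to $\Phi^2$ or to $\sin^2(\Phi/2)$, and they depend on the chirality of the fermion.

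The paper is organized as follows. In section 2, we express the pair production amplitude through the behavior of the fermion near the string. In section 3, we derive the spectra. In section 4, we reconsider the BBN constraint of \cite{O}. Appendix A derives the Painlev\'e system, and appendix B evaluates the coefficients.

\section{Weyl fermions around a moving $\mathbb{Z}_k$ string}

In this section, we set up the boundary condition at the string and the formula for the amplitude. Consider a Weyl fermion of charge $q$, and put $\nu=q/k$ with $0<|\nu|<1$. We treat the string as a classical background and the fermion as free and massless. The results apply to pairs whose invariant mass lies well above the fermion masses and well below the inverse width $\Lambda$ of the string.

Let $x^\pm=(x^0\pm x^3)/\sqrt2$, $z=x^1+ix^2$ and $\partial=\partial_z$. Outside the core, we gauge away the vector potential. The two components of the fermion then acquire the phase $e^{2\pi i\nu}$ around the string and obey
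\begin{equation}
\partial_+\psi=\sqrt2\,\partial\chi,\qquad \partial_-\chi=\sqrt2\,\bar\partial\psi . \label{weyl}
\end{equation}
The problem is invariant under the rotation
\begin{equation}
x^+\leftrightarrow x^-,\qquad z\leftrightarrow\bar z,\qquad \psi\leftrightarrow\chi,\qquad \nu\to-\nu . \label{sym}
\end{equation}

Near $z=0$, a solution is the sum of two parts. The first is built from $z^{\nu+n}\bar z^m$ and the second from $\bar z^{n-\nu}z^m$, with $n\in\mathbb{Z}$ and $m\ge0$. By \eqref{weyl}, they are determined by their $m=0$ terms,
\begin{equation}
\psi^{(1)}=\sum_n\lambda_n\,z^{\nu+n}+\cdots,\qquad \chi^{(2)}=\sum_n\eta_n\,\bar z^{\,n-\nu}+\cdots ,
\end{equation}
where $\lambda_n$ and $\eta_n$ are functions of $x^\pm$. For a straight string, we impose $\lambda_n=\eta_n=0$ for $n<0$. This is the condition obtained by shrinking a smooth flux tube \cite{thin}.

A mode $e^{-i(Ex^++px^-)}$ with $Ep>0$ has $\psi$ proportional to $J_{\nu+n}$ or $J_{1-\nu+n}$, with argument $\sqrt{2Ep}\,|z|$. With the norm $\int dx^-d^2x_\perp|\psi|^2$, the completeness measure is $|p|\,dE\,dp/(2\pi)^2$. The small-argument form of the Bessel functions then gives the mode sums
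\begin{equation}
\sum|\lambda_n|^2=\int\frac{dE\,dp}{(2\pi)^2}\frac{|p|\,(Ep/2)^{n+\nu}}{\Gamma(1+n+\nu)^2},\qquad
\sum|\eta_n|^2=\int\frac{dE\,dp}{(2\pi)^2}\frac{|E|\,(Ep/2)^{n-\nu}}{\Gamma(1+n-\nu)^2}. \label{weights}
\end{equation}

Now move the string to $z=Z(x^+,x^-)$. A solution of the wave equation can branch only on a null hypersurface. Hence $z^\nu$ is replaced by $w^\nu$, where $w$ vanishes on the world-sheet and satisfies $\partial_+w\,\partial_-w=2\,\partial w\,\bar\partial w$. The solution has the form $w=z-Z+(\bar z-\bar Z)\,O(Z^2)$. At $\bar z=0$, therefore, $\psi^{(1)}$ equals $(z-Z)^\nu$ times a Taylor series in $z$, up to $O(Z^3)$. We expand in $Z$ and eliminate the Taylor coefficients. Doing the same for $\chi^{(2)}$, we obtain
\begin{align}
\lambda_{-1}&=-\nu Z\lambda_0-\tfrac12\nu(1+\nu)Z^2\lambda_1, & \lambda_{-2}&=-\tfrac12\nu(1-\nu)Z^2\lambda_0,\nonumber\\
\eta_{-1}&=\nu\bar Z\eta_0+\tfrac12\nu(1-\nu)\bar Z^2\eta_1, & \eta_{-2}&=\tfrac12\nu(1+\nu)\bar Z^2\eta_0 . \label{bc}
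\end{align}

The number of pairs is $N=\sum|\beta|^2$. Here $\beta$ is the late-time overlap of a solution that was initially of negative frequency with a positive-frequency mode of the straight string. We denote the latter by a prime. From \eqref{weyl},
\begin{equation}
\partial_+(\bar\psi'\psi)+\partial_-(\bar\chi'\chi)=\sqrt2\,\big[\partial(\bar\psi'\chi)+\bar\partial(\bar\chi'\psi)\big].
\end{equation}
Integrating outside a thin tube around the string picks up the simple poles on the right-hand side,
\begin{equation}
\beta=-\sqrt2\,\pi\int dx^+dx^-\sum_{n\ge0}\big(\bar\lambda'_n\,\eta_{-1-n}+\bar\eta'_n\,\lambda_{-1-n}\big). \label{beta}
\end{equation}

Let $(\Omega,P)$ be the total $(E,p)$ of the pair. We write $Z_+$ and $Z_-$ for the Fourier transforms of $Z$ and $\bar Z$ with $e^{i(\Omega x^++Px^-)}$, and use this notation for other functions as well. At first order, \eqref{weights}, \eqref{bc} and \eqref{beta} give
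\begin{equation}
\frac{dN}{d\Omega\,dP}=\frac{\nu^2(1-\nu^2)}{32\pi^2}(\Omega P)^2\big(|Z_+|^2+|Z_-|^2\big).
\end{equation}
The flux dependence agrees with \cite{Bianchi}. A Nambu-Goto string has
\begin{equation}
Z=f(x^+)+g(x^-) \label{fg}
\end{equation}
up to cubic terms, so this contribution vanishes. The radiation comes from the interaction of the two movers.

\section{Aharonov-Bohm radiation at finite flux}

In this section, we first treat both movers as small. Then we keep one of them to all orders and apply the result to kinks and cusps. No expansion in $\nu$ is made.

\subsection{Colliding waves}

We need the terms of \eqref{beta} containing one $f$ and one $g$. Give the primed mode the momentum $(E,p)=(y\Omega,xP)$ and the incoming mode the momentum $-((1-y)\Omega,(1-x)P)$, with $0<x,y<1$.

An incoming $\lambda_0$ mode generates $\lambda_{-1}=-\nu Z\lambda_0$. After absorbing one of the two waves, it has $Ep<0$. The decaying solution with this singularity is $\psi\propto K_{1-\nu}(\sqrt{-2Ep}\,|z|)$. Its subleading term, together with \eqref{weyl}, gives
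\begin{equation}
\eta_0=\frac{iE}{\sqrt2}\frac{\Gamma(\nu)}{\Gamma(1-\nu)}\Big(-\frac{Ep}{2}\Big)^{-\nu}\lambda_{-1}.
\end{equation}
This in turn generates $\eta_{-1}=\nu\bar Z\eta_0$. Adding the two orderings of $f$ and $g$, we find that the coefficient of $\bar\lambda'_0\lambda_0$ in $\beta$ is
\begin{equation}
i\pi\nu\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\,\Omega\Big(\frac{\Omega P}{2}\Big)^{-\nu}
\left[f_+g_-\frac{y^{1-\nu}}{(1-x)^{\nu}}-f_-g_+\frac{(1-y)^{1-\nu}}{x^{\nu}}\right]. \label{amp}
\end{equation}
The $Z^2$ terms in \eqref{bc} contribute directly,
\begin{equation}
\beta\supset\sqrt2\,\pi\nu\,f_+g_+\big[(1-\nu)\,\bar\eta'_1\lambda_0+(1+\nu)\,\bar\eta'_0\lambda_1\big]. \label{contact}
\end{equation}
Three more channels follow from \eqref{sym}, and there are no others. Different channels do not interfere.

With the weights \eqref{weights}, all the integrals over $x$ and $y$ are Beta functions. For example, \eqref{amp} gives
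\begin{equation}
\frac{(\Omega P)^3\sin^2\pi\nu}{(2\pi)^4}\Big[B(2+\nu,2-\nu)B(3-\nu,1+\nu)\big(|f_+g_-|^2+|f_-g_+|^2\big)-\frac{R}{18}\Big],
\end{equation}
where $R=\re(f_+f_-^*\,g_-g_+^*)$. The product of $\sin^2\pi\nu$ and the two Beta functions is $C_\nu/36$, with
\begin{equation}
C_\nu=\pi^2\nu^2(1-\nu^2)(1-\nu)(2-\nu).
\end{equation}
In the same way, \eqref{contact} gives $(\Omega P)^3(C_\nu+C_{-\nu})|f_+g_+|^2/36(2\pi)^4$. The sum of the six channels is
\begin{align}
\frac{dN}{d\Omega\,dP}=\frac{(\Omega P)^3}{288\pi^4}\Big[&\pi^2\nu^2(1-\nu^2)(2+\nu^2)\big(|f_+|^2+|f_-|^2\big)\big(|g_+|^2+|g_-|^2\big)\nonumber\\
&-2R\sin^2\pi\nu\Big]. \label{waves}
\end{align}
For linearly polarized waves with a relative angle $\varphi$, this becomes
\begin{equation}
\frac{dN}{d\Omega\,dP}=\frac{(\Omega P)^3|f_+g_+|^2}{144\pi^4}\Big[2\pi^2\nu^2(1-\nu^2)(2+\nu^2)-\sin^2\pi\nu\,\cos2\varphi\Big]. \label{linear}
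\end{equation}
Only the part depending on the polarizations is proportional to $\sin^2\pi\nu$. A collision of two shallow kinks, across which $f'$ and $g'$ jump by $\Delta_f$ and $\Delta_g$, is the case $|f_+g_+|=|\Delta_f\Delta_g|/(\Omega P)^2$. The expansion then holds for $|\Delta_g|^2\ll P/\Omega\ll|\Delta_f|^{-2}$.

Let us check the limit of small flux. For a world-sheet $X=a(u)+b(v)$, the lowest-order rate of \cite{AB2}, taken per Weyl fermion and integrated over the relative momentum, is
\begin{equation}
dN=\frac{\nu^2}{6}\,|{\bf I}_a\times{\bf I}_b|^2\frac{d^4K}{(2\pi)^3},\qquad I_a^\mu=\int da^\mu\,e^{iK\cdot a}. \label{born}
\end{equation}
The vector product is taken in the rest frame of $K$. For linearly polarized waves along ${\bf e}_f$ and ${\bf e}_g$, its square is
\[
|f_+g_+|^2\Big\{(\Omega P)^2-\big[\Omega P\cos\varphi-({\bf K}_\perp\cdot{\bf e}_f)({\bf K}_\perp\cdot{\bf e}_g)\big]^2\Big\}.
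\]
The average of the braces over the disc $K_\perp^2<2\Omega P$ is $(\Omega P)^2(4-\cos2\varphi)/6$. This reproduces \eqref{linear} at order $\nu^2$.

\subsection{Accelerated string and Painlev\'e II}

A traveling wave $Z=f(x^+)$ solves the Nambu-Goto equation for any amplitude. We pass to the comoving frame with the Galilean symmetry of light-front coordinates \cite{KS},
\begin{equation}
w=z-f,\qquad \hat x^-=x^--\re(\bar f'w)-\tfrac12\int^{x^+}|f'|^2,\qquad \hat\chi=\chi+\frac{f'\psi}{\sqrt2}.
\end{equation}
The only change in \eqref{weyl} is $\partial_+\to\partial_+-\re(\bar f''w)\,\partial_-$. The momentum $p$ is conserved, and so the wave alone creates no pairs. Now add a small displacement $w=\zeta(\hat x^-)$. The new term does not contribute to the flux through a thin tube, so \eqref{beta} gives
\begin{equation}
\beta=-\sqrt2\,\pi\nu\int dx^+d\hat x^-\big(\bar\zeta\,\bar\lambda'_0\eta_0-\zeta\,\bar\eta'_0\lambda_0\big), \label{beta1}
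\end{equation}
with the exact modes of the traveling wave.

We will need a constant acceleration $f''=\kappa>0$. The stationary modes $\psi=e^{-i(Ex^++p\hat x^-)}\phi$ satisfy
\begin{equation}
\big(-4\partial\bar\partial+F\,\re w+\varepsilon\big)\phi=0,\qquad F=2p^2\kappa,\qquad \varepsilon=-2pE . \label{stark}
\end{equation}
Near the string, $\phi=c_1w^\nu+c_2\bar w^{1-\nu}+\cdots$, so that $\lambda_0=c_1$ and $\eta_0=i\sqrt2(1-\nu)c_2/p$. Define the spectral matrix at the string by $\sum c_ic_j^*=\int\rho_{ij}\,d\varepsilon\,dp/2\pi$. Since $\zeta$ is independent of $x^+$, the two modes in \eqref{beta1} have the same $E$. Squaring the amplitude, we obtain
\begin{align}
\frac{dN}{dx^+dP}=8\pi\nu^2(1-\nu)^2P\int_0^1dx\int dE\,\Big[&\frac{x}{1-x}\big(|\zeta_+|^2+|\zeta_-|^2\big)\rho'_{11}\rho_{22}\nonumber\\
&-2\re(\zeta_+\zeta_-^*)\,\rho'_{12}\rho_{12}\Big]. \label{rho}
\end{align}
Here $\rho'$ is evaluated at $p=xP$ and $\rho$ at $p=-(1-x)P$. We combined two terms by the substitution $(x,E)\to(1-x,-E)$.

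In appendix A, we show that $\rho_{ij}=\pi^{-1}\im g_{ij}(\varepsilon-i0)$, where
\begin{gather}
g_{11}=\frac{\Gamma(-\nu)}{4\pi\Gamma(1+\nu)}\Big(\frac{F^{2/3}}{4}\Big)^{\nu}U(\xi),\qquad
g_{22}=\frac{\Gamma(\nu-1)}{4\pi\Gamma(2-\nu)}\Big(\frac{F^{2/3}}{4}\Big)^{1-\nu}V(\xi),\nonumber\\
g_{12}=g_{21}=\frac{F^{1/3}\,W(\xi)}{8\pi\nu(1-\nu)},\qquad \xi=\varepsilon F^{-2/3}. \label{g}
\end{gather}
The functions $U$, $V$ and $W$ obey
\begin{gather}
U''=2U(UV-\xi),\qquad V''=2V(UV-\xi),\qquad VU'-UV'=2\nu-1,\nonumber\\
W=\tfrac12\big[(UV-\xi)^2-U'V'\big]. \label{PII}
\end{gather}
The solution is fixed by $U\sim\xi^\nu$ and $V\sim\xi^{1-\nu}$ as $\xi\to\infty$ in the lower half-plane. For $\nu=1/2$, we have $U=V$, and this is a tritronqu\'ee solution of the second Painlev\'e equation.

Substituting \eqref{g} into \eqref{rho} and setting $E=-(\kappa^2P/2)^{1/3}\xi$, we arrive at
\begin{equation}
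\frac{dN}{dx^+dP}=\frac{\Ai(0)}{32\pi}\,\kappa^{4/3}P^{8/3}\Big[\cI(\nu)\big(|\zeta_+|^2+|\zeta_-|^2\big)-2\cJ(\nu)\,\re(\zeta_+\zeta_-^*)\Big]. \label{master}
\end{equation}
All the flux dependence is contained in two numbers,
\begin{align}
\cI&=\frac{2^{7/3}}{\pi^2\Ai(0)}\int_0^1dx\,x^{1+4\nu/3}(1-x)^{(1-4\nu)/3}\int_{-\infty}^\infty d\xi\;\im U(\xi_1)\,\im V(\xi_2),\nonumber\\
\cJ&=\frac{2^{7/3}}{\pi^2\Ai(0)}\int_0^1dx\,\big[x(1-x)\big]^{2/3}\int_{-\infty}^\infty d\xi\;\im W(\xi_1)\,\im W(\xi_2), \label{IJ}
\end{align}
with $\xi_1=\xi x^{-1/3}-i0$ and $\xi_2=-\xi(1-x)^{-1/3}-i0$. The $\xi$ integrals converge rapidly, because one of the two arguments always lies in the tunneling region of \eqref{stark}.

For small flux, appendix B gives $\cI=5\nu^2/6$ and $\cJ=\nu^2/3$. The bracket in \eqref{master} is then $\nu^2(|\zeta_\parallel|^2+\frac73|\zeta_\perp|^2)$, where the components refer to the direction of the acceleration. The same rate, including its normalization, follows from \eqref{born} with the identity \cite{Airy}
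\begin{equation}
\int_{-\infty}^\infty dX\,\Ai(t+X^2)^2=\frac12\int_{2^{2/3}t}^\infty dt'\,\Ai(t'). \label{airy}
\end{equation}
Table 1 shows approximate values for $k=2$ and $3$. At $|\nu|=1/2$, the two signs of $\nu$ differ by a factor of about $2.5$ in $\cI$. For a Dirac fermion, we add the two signs. The sum is about $1.3$ times the lowest-order value, and about $3.3$ times the value obtained by replacing $\pi\nu$ with $\sin\pi\nu$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
$\nu$ & $-1/2$ & $-1/3$ & $1/3$ & $1/2$\\ \hline\hline
$\cI$ & 0.398 & 0.137 & 0.075 & 0.156\\ \hline
$5\nu^2/6$ & 0.208 & 0.093 & 0.093 & 0.208\\ \hline\hline
$\cJ$ & 0.228 & 0.074 & 0.016 & 0.020\\ \hline
$\nu^2/3$ & 0.083 & 0.037 & 0.037 & 0.083\\ \hline
\end{tabular}
\caption{\sl The coefficients \eqref{IJ}, from six terms of the series \eqref{newton}, and their lowest-order values.}
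\end{center}
\end{table}

\subsection{Kinks and cusps}

Write a loop as $X=a(u)+b(v)$, with $a'=(1,{\bf n}_a)/2$ and $b'=(1,{\bf n}_b)/2$. The unit vectors have period $L$, and the loop oscillates with period $L/2$. Let $\kappa_a=|{\bf n}_a'|$ and $\kappa_b=|{\bf n}_b'|$.

Consider pairs of total energy $\omega\gg\kappa_a$ emitted along ${\bf n}_a(u)$, and take this direction as the $x^3$ axis. Then $\kappa=\kappa_a$, $P=\sqrt2\,\omega$ and $dx^+dP=du\,d\omega$. By the scaling in \eqref{g}, the pairs form within an angle $\theta=(\kappa_a/\omega)^{1/3}$ and an interval $\delta u\sim\theta/\kappa_a$. Their invariant mass is of order $\omega\theta$. Since $\delta u$ is short, the acceleration can be treated as constant, just as the field is treated as constant in strong-field electrodynamics \cite{NR}.

If ${\bf n}_b$ has polar angles $(\vartheta,\varphi_b)$, with $\varphi_b$ measured from ${\bf n}_a'$, the other mover has the slope
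\begin{equation}
\frac{d\zeta}{d\hat x^-}=\sqrt2\,\cot(\vartheta/2)\,e^{i\varphi_b}.
\end{equation}
A boost by $1/\theta$ along $x^3$ makes the formation region isotropic and multiplies this slope by $\theta$. Therefore the expansion in $\zeta$ is controlled by $\theta\cot(\vartheta/2)$. It does not require the wave to be small in the rest frame of the loop.

First, suppose that $b$ has a kink, and let $\Delta(u)$ be the jump of $\cot(\vartheta/2)e^{i\varphi_b}$ across it. Then $\zeta_+=-\sqrt2\,\Delta/P^2$ and $\zeta_-=-\sqrt2\,\bar\Delta/P^2$. The number of pairs per period is
\begin{equation}
\frac{dN_{\rm kink}}{d\omega}=\frac{\Ai(0)}{2^{11/3}\pi}\,\omega^{-4/3}\int_0^Ldu\;\kappa_a^{4/3}\Big[\cI\,|\Delta|^2-\cJ\,\re\Delta^2\Big]. \label{kink}
\end{equation}
This is the leading term at large $\omega$ for any flux and any kink angle, provided ${\bf n}_a$ is smooth and does not pass through the two values of ${\bf n}_b$ at the kink.

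Next, consider a cusp at $u=v=0$, where the curves ${\bf n}_a$ and ${\bf n}_b$ cross at an angle $\varphi$. Assume that
\begin{equation}
r\equiv(\kappa_a/\kappa_b)^{1/3}\ll1 .
\end{equation}
The relevant angles between the two curves are $\vartheta\sim(\kappa_b/\omega)^{1/3}=\theta/r$. Thus the expansion parameter is $r$. Also, $\zeta$ changes only over a range of $u$ that is $1/r$ times longer than $\delta u$. The region $\vartheta\lesssim\theta$, where the expansion fails, is a fraction $O(r)$ of the range of integration.

Seen from ${\bf n}_a(u)$, the curve ${\bf n}_b$ passes at the angular distance $\kappa_au\sin\varphi$. In terms of the angular separation $\boldsymbol\vartheta$, we have $d\boldsymbol\zeta=\boldsymbol\vartheta\,dv/2$ and $P\,d\hat x^-=\omega\vartheta^2dv/4$. Up to a phase, the Fourier transform of the displacement is therefore
\begin{equation}
\tilde{\boldsymbol\zeta}=\frac{\pi}{P\kappa_b\ell^2}\Big[-i\Ai'(X^2)\,{\bf e}_1+X\Ai(X^2)\,{\bf e}_2\Big],\qquad \ell=\Big(\frac{\omega}{4\kappa_b}\Big)^{1/3}.
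\end{equation}
Here $X=\ell\kappa_au\sin\varphi$, and ${\bf e}_1$ and ${\bf e}_2$ are parallel and orthogonal to ${\bf n}_b'$. From \eqref{airy} and the Airy equation,
\begin{equation}
\int dX\,\Ai'(X^2)^2=3\int dX\,X^2\Ai(X^2)^2=\tfrac34\,2^{-2/3}|\Ai'(0)| .
\end{equation}
We insert these into \eqref{master}, integrate over $u$, and use $\Ai(0)|\Ai'(0)|=1/(2\sqrt3\,\pi)$. To leading order in $r$, the result is
\begin{equation}
\frac{dN_{\rm cusp}}{d\omega}=\frac{r}{8\sqrt3\,\omega}\;\frac{2\cI(\nu)-\cJ(\nu)\cos2\varphi}{|\sin\varphi|}. \label{cusp}
\end{equation}
If the kink or the larger curvature belongs to the other mover, \eqref{sym} tells us to replace $\nu$ by $-\nu$.

\section{Cosmological constraints}

In this section, we apply these spectra to the $\mathbb{Z}_3^I$ string of the D6-brane model in \cite{O,DGS}. The leptons provide six Weyl fermions with $\nu=1/3$ and six with $\nu=-1/3$. The quarks have trivial AB phases. We keep the network and BBN inputs of \cite{O}, so that the comparison isolates the change in the emission.

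The spectra hold until the transverse momenta reach $\Lambda$, that is, up to $\omega\simeq\Lambda^{3/2}\kappa^{-1/2}$ \cite{LHV}. As in \cite{O}, we take $\Lambda=\sqrt\mu$. The kink spectrum then gives a power of the form \eqref{old}, with
\begin{equation}
\Gamma_{\rm AB}\Phi^2\simeq0.027\sum_{\rm species}\int_0^L du\,\kappa_a\big(\cI|\Delta|^2-\cJ\,\re\Delta^2\big).
\end{equation}
This is about $0.2$ for $\kappa_a=2\pi/L$ and $|\Delta|\sim1$. Hence the value $\Gamma_{\rm AB}=50$ corresponds to about $10^3$ such kinks per loop.

Cusps are far more efficient. Let $n_c$ be $\omega\,dN_{\rm cusp}/d\omega$ summed over species. With $N_c$ cusps per period, and using the larger curvature in the cutoff, we have
\begin{equation}
\dot E_{\rm AB}=\frac{2N_c}{L}\,n_c\,\frac{\Lambda^{3/2}}{\sqrt{\kappa_b}}\equiv\Gamma_c\,\frac{\mu^{3/4}}{\sqrt L}.
\end{equation}
As a benchmark, we take $N_c=2$, $\varphi=\pi/2$, $r=1/3$ and $\sqrt{\kappa_a\kappa_b}=2\pi/L$. Table 1 gives $n_c\simeq0.074$ and $\Gamma_c\simeq0.05$. The finite-flux correction to $n_c$ is about $15\%$ in this model.

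From here on, $t$ is the cosmic time. In the radiation era, loops born with length $L_i$ have the density ${\cal C}\,t^{-3/2}L_i^{-5/2}dL_i$. The choice in \cite{O} is ${\cal C}=15.8/p_r$, where $p_r$ is the reconnection factor called $p^b$ there. We assume that loops lose energy only by gravitational and AB radiation \cite{LV,ASV},
\begin{equation}
\dot L=-\Gamma_{\rm GW}G\mu-\Gamma_c\,\mu^{-1/4}L^{-1/2},\qquad \Gamma_{\rm GW}=50 . \label{Ldot}
\end{equation}
Let $L_*$ be the initial length of a loop whose lifetime is $t$. The relevant loops are born at times much earlier than $t$. By \eqref{Ldot}, the lifetime is a concave function of $L^{3/2}$ vanishing at zero, so a surviving loop has $L^{3/2}\le L_i^{3/2}-L_*^{3/2}$. It follows that the injected power obeys
\begin{equation}
\dot\rho\ \ge\ \frac{{\cal C}\,\Gamma_c\mu^{3/4}}{t^{3/2}}\int_{L_*}^\infty\frac{dL_i}{L_i^{5/2}\big(L_i^{3/2}-L_*^{3/2}\big)^{1/3}}
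=\frac{4\pi}{9\sqrt3}\,\frac{{\cal C}\,\Gamma_c\mu^{3/4}}{t^{3/2}L_*^2}.
\end{equation}
Moreover,
\begin{equation}
L_*\le\Gamma_{\rm GW}G\mu\,t+\big(\tfrac32\Gamma_c\mu^{-1/4}t\big)^{2/3},
\end{equation}
since $dL_*/dt=|\dot L|$ at $L=L_*$, and the right-hand side is a supersolution of this equation.

Photo-dissociation of the light elements requires $f_{\rm vis}\,t\dot\rho/s<10^{-14}$ GeV at $t=10^7$ s \cite{BBN,O}. Here $s=0.131(M_{\rm pl}/t)^{3/2}$ is the entropy density used in \cite{O}, and $f_{\rm vis}$ is the visible fraction of the energy. In terms of $\mu_{16}=10^{16}G\mu$, a model is excluded if
\begin{equation}
\frac{1.6\,f_{\rm vis}\,{\cal C}\,\Gamma_c\;\mu_{16}^{13/12}}{\big(\mu_{16}^{7/6}+2.1\,\Gamma_c^{2/3}\big)^2}>1 . \label{bound}
\end{equation}
The maximum of the left-hand side over the tension is $0.18\,f_{\rm vis}\,{\cal C}\,\Gamma_c^{2/7}$. Thus it depends only weakly on the shape of the cusp, and it scales with the cutoff as $(\Lambda/\sqrt\mu)^{3/7}$.

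We count only the charged leptons, so that $f_{\rm vis}=1/2$. For the benchmark, a band of tensions is then excluded whenever $p_r\lesssim0.6$. The leptonic bound of \cite{O} requires $p_r\lesssim0.03$ for $k=3$, although it uses $\Gamma_{\rm AB}=50$ and counts all the energy\footnote{The loop density of \cite{O} is large compared with the value ${\cal C}=0.18$ found in simulations with unit reconnection probability \cite{BOS}. With ${\cal C}=0.18/p_r$, both thresholds decrease by a factor of $88$, and their ratio is unchanged.}. For example, \eqref{bound} excludes
\begin{equation}
\begin{array}{ll}
2\times10^{-18}\lesssim G\mu\lesssim4\times10^{-16}&\quad\text{for}\quad p_r=10^{-1},\\[1mm]
10^{-19}\lesssim G\mu\lesssim2\times10^{-14}&\quad\text{for}\quad p_r=10^{-3}.
\end{array}
\end{equation}
In the second line, we cut the band at $G\mu=10^{-19}$. The dominant loops are born at $t\sim10^{-6}$ s, and at lower tensions the friction length $\mu/T^3$ approaches this time. The second band corresponds to $10^{9.6}\,{\rm GeV}\lesssim\sqrt\mu\lesssim10^{12.2}\,{\rm GeV}$, whereas the regions found in \cite{O} end near $10^{11}$ GeV. The low-tension regions of \cite{O} are not reproduced, because loops with cusps evaporate earlier than was assumed there.

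\section{Conclusions}

In this paper, we calculated AB radiation from freely moving strings for any flux $|\nu|<1$. The rate for colliding waves is elementary. The spectra of kinks and asymmetric cusps share two coefficients, which are integrals of a Painlev\'e transcendent. These results remove the small-flux approximation in the cases $k=2$ and $3$, which matter most for model building.

Combined with the cusp cutoff of \cite{LHV}, they extend the BBN bound of \cite{O} to reconnection factors about twenty times larger, for the same network. Through the tension $\mu=V_3/(2\pi)^4g_sl_s^5$ of a wrapped D4-brane, the excluded bands restrict the volume of the three-cycle. This application is an estimate. It assumes that loops have cusps, and it depends on the benchmark shape, on the cutoff, and on the absence of stronger emission into hidden fields.

We have not solved the cusp with comparable curvatures or the collision of two sharp kinks. In these cases, neither mover is small in any frame. It would be interesting to see whether they too are governed by an integrable system.

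\appendix
\section{Green function of a flux in a uniform electric field}

In this appendix, we derive \eqref{g} and \eqref{PII}. The method is to act on a singular solution with symmetry operators and then use uniqueness. It goes back to \cite{SMJ} and was applied to two AB vortices in \cite{Bog}.

Take $\im\varepsilon\ne0$. The operator in \eqref{stark} is self-adjoint when the allowed leading terms are $w^{\nu+n}$ and $\bar w^{1-\nu+n}$ with $n\ge0$. Hence a solution that contains only allowed terms and is square integrable at infinity must vanish. There are two distinguished solutions decaying at infinity,
\begin{align}
\phi_1&=\bar w^{-\nu}\Big(1+\frac{\varepsilon|w|^2}{4(1-\nu)}\Big)+G_{11}w^\nu+G_{21}\bar w^{1-\nu}+\cdots,\nonumber\\
\phi_2&=w^{\nu-1}\Big(1+\frac{\varepsilon|w|^2}{4\nu}\Big)+G_{12}w^\nu+G_{22}\bar w^{1-\nu}+\cdots . \label{phis}
\end{align}
They are obtained by cutting off the local singular solutions and correcting the error with the resolvent. They decay faster than any power; even in the downhill direction, the WKB solution falls as $\exp(-|\im\varepsilon|\sqrt{|w|/F})$.

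Let $\gamma_1=\nu$ and $\gamma_2=1-\nu$. By Green's identity, the coefficient of the $j$-th lowest mode in the second argument of the resolvent kernel is $\phi_j/4\pi\gamma_j$. Therefore $\rho_{ij}$ is given by the discontinuity of $g_{ij}=G_{ij}/4\pi\gamma_j$.

We regard the solutions as functions of $\varepsilon$ as well, and denote $\partial_\varepsilon$ by a prime. The operators
\begin{equation}
D=\partial-\frac F2\partial_\varepsilon,\qquad \bar D=\bar\partial-\frac F2\partial_\varepsilon,\qquad
{\cal K}=w-4\partial_\varepsilon\bar D-F\partial_\varepsilon^2
\end{equation}
commute with the differential operator in \eqref{stark}. They generate translations and a Galilean boost. The only forbidden term in $D\phi_1$ is $\nu G_{11}w^{\nu-1}$, and the only one in $\bar D\phi_2$ is $(1-\nu)G_{22}\bar w^{-\nu}$. Uniqueness gives
\begin{equation}
D\phi_1=\nu G_{11}\phi_2,\qquad \bar D\phi_2=(1-\nu)G_{22}\phi_1 . \label{lax1}
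\end{equation}
Similarly, ${\cal K}\phi_2=-4(1-\nu)G_{22}'\phi_1$, which by \eqref{lax1} means
\begin{equation}
w\phi_2-4(1-\nu)G_{22}\,\phi_1'-F\phi_2''=0 . \label{lax2}
\end{equation}

Put $Y=4\nu(1-\nu)G_{11}G_{22}$. The coefficient of $\bar w^{1-\nu}$ in the first equation of \eqref{lax1} and that of $w^\nu$ in the second give
\begin{equation}
2(1-\nu)F\,G_{21}'=2\nu F\,G_{12}'=\varepsilon-Y . \label{G12}
\end{equation}
The same two coefficients in \eqref{lax2} give
\begin{equation}
FG_{22}''=-4(1-\nu)G_{22}G_{21}',\qquad FG_{12}''=1-4(1-\nu)G_{22}G_{11}' .
\end{equation}
Eliminating $G_{12}$ and $G_{21}$, we find
\begin{equation}
F^2G_{22}''=2G_{22}(Y-\varepsilon),\qquad 4\nu(1-\nu)\big(G_{22}G_{11}'-G_{11}G_{22}'\big)=2\nu-1 .
\end{equation}
The derivative of the second relation shows that $G_{11}$ obeys the same second-order equation as $G_{22}$.

By scaling, large non-real $\xi$ is the limit $F\to0$. There, $\phi_1$ and $\phi_2$ reduce to the Bessel functions $K_\nu$ and $K_{1-\nu}$, and
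\begin{equation}
G_{11}\to\frac{\Gamma(-\nu)}{\Gamma(\nu)}\Big(\frac\varepsilon4\Big)^\nu,\qquad
G_{22}\to\frac{\Gamma(\nu-1)}{\Gamma(1-\nu)}\Big(\frac\varepsilon4\Big)^{1-\nu},\qquad G_{12},\,G_{21}=O(F).
\end{equation}
Dividing by these normalizations gives $Y=F^{2/3}UV$ and the equations for $U$ and $V$ in \eqref{PII}. Equation \eqref{G12} becomes $W'=\xi-UV$, with $W\to0$ at infinity. The expression for $W$ in \eqref{PII} has both properties.

Finally, the asymptotics select one solution. Of the four integration constants, one is the Wronskian and one is the scaling $(U,V)\to(cU,V/c)$. The other two multiply $\exp(\pm\frac43\xi^{3/2})$, and each of these exponentials grows somewhere in $-\pi<\arg\xi<0$.

\section{Evaluation of the coefficients}

In this appendix, we turn \eqref{IJ} into series with elementary terms. From \eqref{PII}, the product $Y=UV$ satisfies $Y'''=12YY'-8\xi Y'-4Y$. Write
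\begin{equation}
Y=\xi+\sum_{n\ge1}Y_n\,\xi^{1-3n},\qquad U=\sum_{n\ge0}u_n\,\xi^{\nu-3n},\qquad V=\sum_{n\ge0}v_n\,\xi^{1-\nu-3n}.
\end{equation}
Then $Y_1=-\nu(1-\nu)/2$, $u_0=1$, $v_n(\nu)=u_n(1-\nu)$, and
\begin{align}
Y_n&=\frac{3n-2}{4(n-1)}\Big[(3n-4)(n-1)Y_{n-1}-2\sum_{j=1}^{n-1}Y_jY_{n-j}\Big],\nonumber\\
u_n&=\frac{2}{3n(3n+1-2\nu)}\sum_{j=1}^nY_{j+1}u_{n-j}.
\end{align}

The transform $\pi^{-1}\int d\xi\,e^{\xi\tau}\,\im(\cdots)$ takes the resolvent to the propagator and maps $\xi^{-m}$ to $\tau^{m-1}/\Gamma(m)$. We apply Parseval's formula to \eqref{IJ}, after which the $x$ integrals are Beta functions. This gives
\begin{equation}
\cI=\nu^2(1-\nu^2)\,\frac{2^{7/3}}{\Ai(0)}\int\frac{d\tau}{2\pi i\,\tau^3}\sum_{N\ge0}\frac{h_N}{N!}\Big(\frac{\tau^3}{12}\Big)^N ,
\end{equation}
where the contour runs upward and passes to the right of the origin. The same formula holds for $\cJ$, with the prefactor $\nu^2(1-\nu)^2$ and the coefficients $\tilde h_N$. Here
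\begin{gather}
h_N=\frac{\sum_{n+m=N}A_nB_m}{(N+1)(N+2)},\qquad \tilde h_N=\frac{3\sum_{n+m=N-1}e_ne_m}{(N+1)(N+2)},\\
A_n=12^n\frac{(2+\nu)_n}{(-\nu)_{3n}}u_n,\qquad B_n=12^n\frac{(1-\nu)_n}{(\nu-1)_{3n}}v_n,\qquad
e_n=\frac{12^n(n+1)!}{(3n+1)!}\frac{Y_{n+1}}{Y_1},\nonumber
\end{gather}
and $(x)_n$ is the Pochhammer symbol.

Let $\delta$ be the forward difference in $N$, so that $\sum h_NT^N/N!=e^T\sum(\delta^nh)_0\,T^n/n!$. Along the Airy contour,
\[
\int\frac{d\tau}{2\pi i\,\tau^3}\,e^{y\tau^3/12}=2^{-7/3}\Ai(0)\,y^{2/3}.
\]
Differentiating at $y=1$ and integrating term by term, we obtain
\begin{equation}
\cI=\nu^2(1-\nu^2)\sum_{n\ge0}\binom{2/3}{n}(\delta^nh)_0,\qquad
\cJ=\nu^2(1-\nu)^2\sum_{n\ge0}\binom{2/3}{n}(\delta^n\tilde h)_0 . \label{newton}
\end{equation}
For $\nu\to0$, we have $h_N=(1+N)/2$ and $\tilde h_N=N/2$. The series terminate and give $5/6$ and $1/3$.

For any $\nu$, $h_0=\tilde h_1=1/2$ and $\tilde h_0=0$. The remaining values used in table 1 are
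\begin{center}
\begin{tabular}{|c||c|c|}\hline
$\nu$ & $h_1,\dots,h_5$ & $\tilde h_2,\dots,\tilde h_5$\\ \hline\hline
$1/2$ & 1, 1.5175, 2.0401, 2.5648, 3.0905 & 1.125, 1.8225, 2.5618, 3.3256\\ \hline
$1/3$ & 0.9, 1.3469, 1.8190, 2.3050, 2.7991 & 1.1111, 1.7852, 2.4950, 3.2256\\ \hline
$-1/3$ & 1.7143, 2.4958, 3.1621, 3.7809, 4.3736 & 0.7778, 1.0007, 1.2053, 1.4021\\ \hline
$-1/2$ & 2.6, 3.5584, 4.3953, 5.1891, 5.9500 & 0.625, 0.7125, 0.7946, 0.8761\\ \hline
\end{tabular}
\end{center}
The last retained term is below $0.1\%$ of the sum for positive $\nu$ and below $1.5\%$ for negative $\nu$. For negative $\nu$, the terms decrease slowly, and we expect an error of a few percent. We have not proved the convergence of \eqref{newton} or bounded its remainder, so table 1 is an approximation. The formulae \eqref{master}, \eqref{IJ}, \eqref{kink} and \eqref{cusp} do not depend on this expansion.

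\end{document}
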